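\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\CC}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Sym}{\mathrm{Sym}}

\title[Degrees of relations among highest weight vectors]{Sharp degrees of relations among highest weight vectors of tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Amanov and Yeliussizov presented the algebra of highest weight polynomials of $(\CC^n)^{\otimes d}$ by infinitely many generators and relations. We show that the least degree at which this presentation can be cut off is $d^{d(n-1)/2}$, up to a factor $C^{\pm dn}$ with an absolute constant $C$. The same estimate holds for the ring of $\mathrm{SL}$-invariants, where the known upper bound had an exponent of order $dn^2$. The main tool is an effective nonvanishing theorem on Fano varieties which is almost linear in the orders of stabilizers.
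\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let the group $G=\mathrm{SL}(n,\CC)^{\times d}$ act on $V=(\CC^n)^{\otimes d}$, where $n\ge2$ and $d\ge3$, and let $U\subset G$ be the upper unitriangular subgroup. This paper is about the algebra of highest weight polynomials and its subalgebra of invariants,
\[
\cH=\bigoplus_{\pmb\lambda}\mathrm{HWV}_{\pmb\lambda}\,\Sym(V)=\Sym(V)^U,\qquad \cI=\Sym(V)^G .
\]
The summand of $\cH$ indexed by a $d$-tuple of partitions $\pmb\lambda$ with at most $n$ parts has dimension $g(\pmb\lambda)$, the generalized Kronecker coefficient.

The algebra $\cH$ is spanned by classical polynomials $\Delta_T$. The main theorem of Amanov and Yeliussizov \cite[Theorem 1.1]{AY} gives a list of relations which imply all algebraic relations among them. Both the generators and the relations run over all degrees. For fixed $n$ and $d$ a finite part of the list suffices, but the theorem does not say which part. We answer this question as follows.

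\smallskip
{\bf 1. Finite presentation.} The generators and relations of degree at most $C^{dn}d^{d(n-1)/2}$ already present $\cH$.

{\bf 2. Optimality.} The exponent $d(n-1)/2$ is best possible. This holds for generators and for relations, and even for $\cI$.

{\bf 3. Section rings.} The upper bound follows from a general estimate for section rings of Weil divisors on Fano varieties.

\smallskip
Throughout, $C$ denotes an absolute constant, not always the same one.

\subsection*{The polynomials $\Delta$ and their relations}
A \emph{table} $T=(t_1,\dots,t_d)$ of size $|T|=m$ consists of $d$ words of length $m$ in the letters $1,2,\dots$, written as rows. It is \emph{admissible} if in each row the multiplicities of $1,2,\dots$ form a partition with parts at most $n$. Let $(-1)^T$ be the parity of the total number of inversions in the rows.

For a row $t$ define $p_t\in(\CC^n)^{\otimes m}$ as follows: for each letter, occurring say $a$ times, put $\sum_{\pi\in S_a}\sgn(\pi)e_{\pi(1)}\otimes\dots\otimes e_{\pi(a)}$ in the positions of that letter. Then $\Delta_T$ is the image of $(-1)^Tp_{t_1}\otimes\dots\otimes p_{t_d}\in V^{\otimes m}$ in $\Sym^m(V)$. Unlike \cite{AY}, we do not divide by the order of the stabilizer of $T$. The relations of \cite{AY} read
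\begin{gather}
\Delta_{\pi T}=\sgn(\pi)^d\Delta_T,\label{R1}\\
\sum_{T\in\partial^{(\ell)}_{ji}(S)}\Delta_T=0\qquad(i<j),\label{R2}\\
\Delta_P\Delta_Q=(-1)^P(-1)^Q(-1)^{P\oplus Q}\Delta_{P\oplus Q}.\label{R3}
\end{gather}
Here $\pi$ permutes the columns. The set $\partial^{(\ell)}_{ji}(S)$ consists of the tables obtained from $S$ by changing one letter $i$ of row $\ell$ to $j$, and $S$ is any table for which these are admissible. The table $P\oplus Q$ is obtained by writing $P$ and $Q$ side by side in disjoint alphabets and relabelling the letters, by any fixed rule, to make the result admissible.

\subsection{Degrees of relations}
Let $\cH^{[N]}$ be the commutative algebra with one generator for each admissible table with $1\le|T|\le N$, subject to those of the relations \eqref{R1}--\eqref{R3} which have degree at most $N$. Let $\mathsf D(n,d)$ be the least $N$ for which $\cH^{[N]}\to\cH$ is an isomorphism.

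\begin{theorem}[Finite presentation of optimal degree]\label{th:main}
For all $n\ge2$ and $d\ge3$,
\[
C^{-dn}\,d^{d(n-1)/2}\ \le\ \mathsf D(n,d)\ \le\ C^{dn}\,d^{d(n-1)/2}.
\]
In particular $\mathsf D(n,d)=d^{(1/2+o(1))d(n-1)}$ as $d\to\infty$, uniformly in $n$.
\end{theorem}

No other choice of generators does better. For a graded algebra $R$, let $\beta_1(R)$ be the largest degree of a minimal generator and $\beta_2(R)$ the largest degree of a minimal relation ($0$ if there is none).

\begin{theorem}[Minimal generators and relations, cf.\ Theorems~\ref{th:upper} and~\ref{th:lower}]\label{th:beta}
The two bounds of Theorem~\ref{th:main} hold for $\beta_1(\cH)$ and $\beta_1(\cI)$. Apart from finitely many pairs $(n,d)$, they also hold for $\beta_2(\cH)$ and $\beta_2(\cI)$.
\end{theorem}

Some exceptions are needed, since $\cI$ is a polynomial ring for $(n,d)=(2,3)$.

The closest earlier upper bound is due to Derksen \cite{D1}. His theorem shows that the null cone of $V$ is cut out by invariants of degree at most $\sigma=n^dd^{d(n^2-1)}$, and that $\beta_1(\cI)\le\frac38n^d\sigma^2$. Relations are treated in \cite{D2}, and Derksen's bound is transferred to highest weight polynomials in \cite{BFG}. In the other direction, Derksen and Makam \cite{DM} proved a lower bound exponential in $n$ for invariants of nine tensors of order three.

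\begin{example}
For $d$ qubits ($n=2$), Derksen's bound for generators is $d^{6d}e^{O(d)}$. By Theorem~\ref{th:beta}, the true top degree of both generators and relations is $d^{d/2}e^{O(d)}$ as $d\to\infty$.
\end{example}

\begin{remark}
It follows that the semigroup of $d$-tuples $\pmb\lambda$ with at most $n$ parts and $g(\pmb\lambda)>0$ is generated by tuples of partitions of size at most $C^{dn}d^{d(n-1)/2}$.
\end{remark}

\begin{remark}
We do not determine the constant $C$, so for fixed $d$ the exact rate of exponential growth in $n$ remains open. The exterior forms $\nabla$ of \cite{AY} vanish in degrees above $n^d$, so their algebra is trivially presented in degree $2n^d$.
\end{remark}

\subsection{Section rings}
Let $X$ be a klt Fano variety, let $L$ be an ample $\mathbb Q$-Cartier Weil divisor on $X$, and put $R(X,L)=\bigoplus_{k\ge0}H^0(X,kL)$. The \emph{period} of a point $x\in X$ is the greatest common divisor of the degrees of the homogeneous elements whose divisors miss $x$. It is the order of the stabilizer in $\CC^*$ of a point over $x$ in $\operatorname{Spec}R(X,L)$.

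\begin{theorem}[Presentations of section rings]\label{th:fano}
Let $s=\dim X\ge1$, and let $q\ge2$, $\Lambda\ge1$, $p_0\ge0$ be integers such that
\begin{enumerate}
\item[(a)] every point of $X$ has period at most $q$;
\item[(b)] $L^p\cdot Z\ge\Lambda^{-p}$ for every irreducible subvariety $Z\subseteq X$ of dimension $p>p_0$.
\end{enumerate}
Then $R(X,L)$ has generators and relations of degree at most
\[
C\,s^3\,2^{p_0}\bigl(\Lambda+q\log(sq)\bigr).
\]
\end{theorem}

The proof cuts down log canonical centers. Large centers are cut by the method of Angehrn and Siu \cite{AS}. On small centers we find sections from a Hilbert function, as in Koll\'ar's effective base point free theorem \cite{K1}. This function is only a quasi-polynomial, with about $q^2$ possible frequencies, so counting its zeros would lose a factor $q^2$ and double the exponent in Theorem~\ref{th:main}. We use its nonnegativity to lose only $q\log q$ (\S\ref{sec:gaps}). The other new ingredient is the verification of (b) for tensors with $p_0=dn$, although $s$ is about $n^d$ (\S\ref{sec:upper}).

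\section{Preliminaries}

\subsection{Presentations}
Our graded algebras are commutative and finitely generated, with $R_0=\CC$. Such an algebra has a homogeneous presentation in degrees at most $N$ if and only if $\beta_1(R),\beta_2(R)\le N$.

A minimal presentation of $\cH$ can be chosen to consist of weight vectors. A sum of dominant weights of $G$ is zero only if all terms are zero. Hence the generators and relations of weight zero form a minimal presentation of $\cI$, and
\begin{equation}\label{eq:retract}
\beta_i(\cI)\le\beta_i(\cH),\qquad i=1,2.
\end{equation}

\begin{proposition}\label{prop:trunc}
We have $\mathsf D(n,d)=\max(\beta_1(\cH),\beta_2(\cH))$.
\end{proposition}

\begin{proof}
By \cite{AY}, the $\Delta_T$ span $\cH$, and \eqref{R1}, \eqref{R2} span their linear relations. Here is a check in our normalization. The map $t\mapsto(-1)^tp_t$ sends the span of words of weight $\lambda'$ to $\mathrm{HWV}_\lambda(\CC^n)^{\otimes m}$, which is the Specht module $[\lambda]$. It is nonzero and $S_m$-equivariant up to the sign character. By Schur--Weyl duality its source is the direct sum of one copy of $[\lambda']$ and the span of the images of the lowering operators, and this span contains no copy of $[\lambda']$. So the map is onto and this span is its kernel. Tensoring over the $d$ rows and taking $S_m$-coinvariants gives the claim.

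By \eqref{R3}, the part of $\cH^{[N]}$ of degree $1\le m\le N$ is spanned by the generators with $|T|=m$. Thus $\cH^{[N]}\to\cH$ is bijective in degrees at most $N$. Suppose $\beta_1(\cH),\beta_2(\cH)\le N$. Then the lifts of the minimal generators satisfy the minimal relations, and so define a section $\cH\to\cH^{[N]}$. Its image contains all generators of $\cH^{[N]}$, so it is an isomorphism. The converse is clear.
\end{proof}

\subsection{Minimal vectors}
Let $K=\mathrm{SU}(n)^{\times d}$, with Lie algebra $\mathfrak k$. All representations carry $K$-invariant Hermitian norms. A vector $v$ is \emph{minimal} if $\langle\xi v,v\rangle=0$ for all $\xi\in i\mathfrak k$. By Kempf and Ness \cite{KN}, a $G$-orbit is closed if and only if it contains a minimal vector. The minimal vectors of a closed orbit are its vectors of least norm and form one $K$-orbit. Their stabilizers are closed under taking adjoints, and hence reductive.

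\subsection{Log canonical centers}
We use the terminology of \cite{KM}. Let $X$ be projective and klt, and let $D$ be an effective $\mathbb Q$-Cartier $\mathbb Q$-divisor such that $(X,D)$ is log canonical (lc) near a point $x$. We count $X$ itself as an lc center. There is a \emph{minimal center} through $x$, contained in all lc centers through $x$ \cite{Ka}.

The next statement is the inductive step of Angehrn and Siu. See \cite[Theorem 6.7.1]{K2} and \cite[Proposition 2.7]{Fu}; we follow the formulation of \cite[Proposition 3.4]{Li}.

\begin{lemma}\label{lem:AS}
Suppose that the minimal center $Z$ through $x$ has dimension $p>0$, and that $A$ is an ample $\mathbb Q$-divisor with $A^p\cdot Z>p^p$. Then there is an effective $B\equiv tA$ with $0<t<1$ such that $(X,D+B)$ is lc near $x$ and its minimal center through $x$ has dimension less than $p$.
\end{lemma}

\section{Gaps of nonnegative quasi-polynomials}\label{sec:gaps}

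\begin{proposition}\label{prop:gap}
Let $p,q\ge2$ be integers, and let $a(k)=\sum_\zeta P_\zeta(k)\zeta^k$ be a nonzero function on $\mathbb Z$, where $\zeta$ runs over the roots of unity of order at most $q$ and the $P_\zeta$ are polynomials of degree less than $p$. If $a(k)\ge0$ for all $k\ge0$, then $a(k)>0$ for some $k$ with $0\le k\le Cp^2q\log(pq)$.
\end{proposition}

\begin{proof}
Give polynomials of degree less than $p$ the $\ell^1$-norm in the basis $\binom kj$, $0\le j<p$. Newton's formula gives
\begin{equation}\label{eq:newton}
|P(k)|\le(k+1)^p\|P\|\quad(k\ge0),\qquad \|P\|\le2^p\max_{0\le k<p}|P(k)|.
\end{equation}
Scale $a$ so that $\max_\zeta\|P_\zeta\|=\|P_{\zeta_0}\|=1$. Choose an integer $m$ with $p\le m\le Cp^2\log(pq)$ such that
\[
2^m>M^{10},\qquad\text{where } M=(2mq^{2p})^p.
\]
Put $k_1=mq^2+p$. Each of $q^2$, $2^p$, $mq$ and $(k_1+1)^p$ is at most $M$.

For $\ell\in\{q,q^2\}$ consider the averaging operator
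\[
(\mathsf A_\ell f)(k)=\frac1\ell\sum_{j=0}^{\ell-1}f(k+j).
\]
On functions $P(k)\xi^k$ with $|\xi|=1$ it acts by $P\mapsto(\alpha+\mathsf N)P$, where $\alpha=\ell^{-1}\sum_{j<\ell}\xi^j$, $\mathsf N^p=0$ and $\|\mathsf N\|\le\ell^p$. If $|1-\xi|\ge4/\ell$, then $|\alpha|\le1/2$, and the binomial formula gives $\|(\alpha+\mathsf N)^m\|\le2^{-m}M$. So by \eqref{eq:newton}, if we apply $\mathsf A_\ell^m$ to a sum of at most $q^2$ such terms with $\|P\|\le1$, the result is bounded on $[0,k_1]$ by
\[
\varepsilon=2^{-m}M^3<M^{-7}.
\]
If $\xi=1$, the binomial series gives $\|(1+\mathsf N)^{-m}\|\le M$.

First we find a value of $a$ that is not too small. There are at most $q^2$ roots $\zeta$, and any two are at distance at least $4/q^2$. Apply $\mathsf A_{q^2}^m$ to $\zeta_0^{-k}a(k)$. On $[0,k_1]$ the result is within $\varepsilon$ of a polynomial of norm at least $M^{-1}$. By \eqref{eq:newton}, it has absolute value at least $M^{-2}-\varepsilon\ge M^{-3}$ at some $k\in[0,p)$. Since it is an average, there is $k_*\in[0,k_1]$ with
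\[
a(k_*)\ge M^{-3}.
\]

Now suppose that $a$ vanishes on $[0,mq+p]$, and put $b=\mathsf A_q^ma$. Every $\zeta\ne1$ satisfies $|1-\zeta|\ge4/q$, so on $[0,k_1]$ the function $b$ is within $\varepsilon$ of a polynomial $Q$ of degree less than $p$. As $b$ vanishes on $[0,p)$, we get $\|Q\|\le M\varepsilon$, and then
\[
|b|\le(M^2+1)\varepsilon<M^{-4}\quad\text{on }[0,k_1].
\]
On the other hand, $b(k)=\sum_{0\le j<mq}\kappa_ja(k+j)$ with nonnegative weights $\kappa_j$ of sum one. Some $\kappa_j$ is at least $1/M$. Since $k_*>mq$ and $a$ is nonnegative on $[0,\infty)$, we obtain $b(k_*-j)\ge M^{-4}$, a contradiction.
\end{proof}

\section{Presentations of section rings}\label{sec:fano}

In this section we prove Theorem~\ref{th:fano}, and we keep its notation and hypotheses. Put $R=R(X,L)$, and write $I_Z\subset R$ for the ideal of a subvariety $Z$. We view elements of $R_k$ as rational functions $f$ with $\operatorname{div}f+kL\ge0$. Since $X$ is klt Fano, Kawamata--Viehweg vanishing \cite{KM} gives
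\begin{equation}\label{eq:KV}
H^i(X,kL)=0\qquad(i>0,\ k\ge0).
\end{equation}

\subsection{Sections on a center}

\begin{lemma}[Nonvanishing]\label{lem:nonvan}
There is $\Theta\le Cs^2q\log(sq)$ with the following property. Let $D\equiv cL$ be effective, let $Z$ be an lc center of $(X,D)$, and let the pair be lc at the generic point of $Z$. Then $R_k\not\subseteq I_Z$ for some $1\le k\le c+\Theta$.
\end{lemma}

\begin{proof}
Put $k_0=\lceil c\rceil+1$. We will construct a homogeneous ideal $J'\not\subseteq I_Z$ of $R$ such that
\[
a(k)=\dim\bigl(J'/(J'\cap I_Z)\bigr)_k
\]
agrees with a quasi-polynomial for \emph{all} $k\ge k_0$.

Let us first see why this suffices. That quasi-polynomial is then the Hilbert quasi-polynomial of a nonzero ideal of the domain $R/I_Z$. So it is nonzero, has degree at most $s$, and is nonnegative for $k\ge k_0$. Let $e>q$. By hypothesis (a), the homogeneous elements of degree not divisible by $e$ have no common zero on $X$. Hence $R$ is finite over the algebra generated by finitely many of them. By the Hilbert--Serre theorem, the Hilbert series of a finitely generated graded $R$-module has no pole at a primitive $e$-th root of unity (cf.\ \cite{D3}). Thus only roots of unity of order at most $q$ occur in our quasi-polynomial. Proposition~\ref{prop:gap}, applied after a shift by $k_0$, gives the lemma.

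If $Z=X$, take $J'=R$ and use \eqref{eq:KV}. Assume now that $Z\ne X$. Choose a log resolution $\pi:\widetilde X\to X$ that contains an lc place with center $Z$, and on which the ideal sheaf of $Z$ becomes $\cO(-F_1)$. Write $K_{\widetilde X}+\Gamma_0=\pi^*K_X$. Choose $m_1$ with $m_1\pi^*L-F_1$ nef, and an effective $\mathbb Q$-divisor $F_2$ with $\pi^*L-F_2$ ample. We may assume that one simple normal crossing divisor supports $\Gamma_0$, $\pi^*D$, $\pi^*L$, $F_1$ and $F_2$. Call a component of it \emph{relevant} if its image contains $Z$. For rational $0<\eta\ll\delta\ll1$ put
\[
\Gamma=\Gamma_0+(1-\delta)\pi^*D+tF_1+\eta F_2 .
\]

For $t=0$ all relevant components have coefficient less than one in $\Gamma$, because $X$ is klt and $(X,D)$ is lc at the generic point of $Z$. Take the least $t$ for which some relevant component $E$ has coefficient one. Then $E$ occurs in $F_1$, so $\pi(E)=Z$. The lc place with center $Z$ shows that $t\to0$ as $\delta\to0$. After a small perturbation of the coefficients of $F_2$, the component $E$ is unique.

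The divisor $k_0\pi^*L-\Gamma-K_{\widetilde X}$ is numerically equivalent to
\[
-\pi^*K_X+\bigl(k_0-(1-\delta)c-tm_1-\eta\bigr)\pi^*L+t(m_1\pi^*L-F_1)+\eta(\pi^*L-F_2),
\]
which is ample when $\delta$ is small. It stays ample after adding $\varepsilon E$ for a small rational $\varepsilon\in(0,1)$, and after increasing $k_0$. For $k\ge0$ define
\begin{align*}
N_k&=\lceil k\pi^*L-\Gamma\rceil,& J_k&=H^0(\widetilde X,N_k),\\
N'_k&=\lceil k\pi^*L-\Gamma+\varepsilon E\rceil,& J'_k&=H^0(\widetilde X,N'_k).
\end{align*}
Since $L$ is integral and $\pi_*(\Gamma-\varepsilon E)\ge0$, we have $J_k\subseteq J'_k\subseteq R_k$. Since $N'_k+\lfloor j\pi^*L\rfloor\le N'_{k+j}$, the sum $J'=\bigoplus_kJ'_k$ is an ideal.

The coefficient of $E$ in $\Gamma$ is one. So a nonzero $f\in J'_k$ lies in $J_k$ exactly when $\pi^*(\operatorname{div}f+kL)$ has positive coefficient along $E$. This says that $J_k=J'_k\cap I_Z$.

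The divisor $N'_0$ is effective over a neighborhood of the generic point of $Z$, so the ideal sheaf $\pi_*\cO(N'_0)$ is trivial there. Its twist by $kL$ is globally generated for large divisible $k$. Hence $J'\not\subseteq I_Z$.

Finally, for $k\ge k_0$ the divisors $N_k$ and $N'_k$ have no higher cohomology, by Kawamata--Viehweg vanishing. For these $k$ we get $a(k)=\chi(\widetilde X,N'_k)-\chi(\widetilde X,N_k)$. The right side is a polynomial on each residue class modulo the common denominator of $\pi^*L$.
\end{proof}

\subsection{Generators and relations}

\begin{proof}[Proof of Theorem~\ref{th:fano}]
Put $\sigma=2^{p_0}(2s^2\Lambda+\Theta)$. We first show that for each $x\in X$ there is an element of degree between $1$ and $\sigma$ whose divisor misses $x$.

Start with $D=0$. As long as the minimal center $Z$ through $x$ has dimension $p>p_0$, apply Lemma~\ref{lem:AS} with $A=(p+1)\Lambda L$, which is allowed by (b). We arrive at $D\equiv cL$ with $c\le2s^2\Lambda$ and $\dim Z\le p_0$.

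Lemma~\ref{lem:nonvan} now gives $f\in R_k\setminus I_Z$ with $1\le k\le c+\Theta$. Let $B=\operatorname{div}f+kL$. If $x\notin B$ we are done, and this is always so when $Z=\{x\}$. Otherwise take the largest $t$ for which $(X,D+tB)$ is lc near $x$; then $t\le1$. The new pair has an lc center through $x$ inside $B$, and $Z$ is still an lc center. So the new minimal center lies in $Z\cap B$ and has smaller dimension. In passing to the new pair, $c+\Theta$ at most doubles. This step occurs at most $p_0$ times, which proves the claim.

Let $f_1,\dots,f_u$ be a homogeneous basis of $\bigoplus_{1\le k\le\sigma}R_k$, and let $P$ be the polynomial ring on these symbols. By the claim, $R$ is a finite $P$-module. The degree $k$ part of the Koszul complex computing $\operatorname{Tor}^P(R,\CC)$ is the complex of global sections of an exact complex of sheaves with terms
\[
\mathcal K_j=\bigoplus_{|I|=j}\cO_X\Bigl(\bigl(k-\textstyle\sum_{i\in I}\deg f_i\bigr)L\Bigr).
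\]
The complex of global sections is exact in position $i$ if $H^j(X,\mathcal K_{i+j+1})=0$ for $1\le j\le s$. By \eqref{eq:KV}, this holds for $k\ge(i+s+1)\sigma$.

So the $P$-module $R$ has generators $g_0=1,g_1,\dots$ of degree less than $(s+1)\sigma$, and relations of degree less than $(s+2)\sigma$. Add to these the relations that express each product $g_ig_j$ as a $P$-linear combination of the generators. The result is a presentation of the algebra $R$ in degrees at most $2(s+1)\sigma$.
\end{proof}

\section{The upper bound for tensors}\label{sec:upper}

\begin{theorem}\label{th:upper}
We have $\beta_1(\cH),\beta_2(\cH)\le C^{dn}d^{d(n-1)/2}$.
\end{theorem}

We will build a Fano variety from $\cH$ and check the two hypotheses of Theorem~\ref{th:fano}. Put
\[
r=d(n-1),\qquad h=(2d)^{r/2}.
\]

\subsection{A Fano model}
Let $F\subset\bigoplus_{\ell=1}^d\bigoplus_{j=1}^{n-1}\bigwedge^j\CC^n$ be the variety of tuples
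\[
(t_{\ell j}\,u_{\ell1}\wedge\dots\wedge u_{\ell j})_{\ell,j},
\]
where $t_{\ell j}\in\CC$ and $u_{\ell1},\dots,u_{\ell n}$ is a basis of the $\ell$-th copy of $\CC^n$. We use the following standard facts, see \cite{Gr}.

The $G$-orbits in $F$ are indexed by the sets $J=\{(\ell,j):t_{\ell j}\ne0\}$. The closure $F_J$ of an orbit has coordinate ring $\bigoplus V_\lambda^*$. The sum runs over $\lambda=\sum_{J}a_{\ell j}\omega_{\ell j}$ with $a_{\ell j}\ge0$, where the $\omega_{\ell j}$ are the fundamental weights, and the irreducible summand $V_\lambda^*$ has multidegree $(a_{\ell j})$. The transfer principle gives $\CC[V\times F]^G\cong\CC[V]^U$. The latter algebra is isomorphic to $\cH$, because some automorphism of $G$ preserves $U$ and exchanges $V$ with $V^*$.

Let $G$ act trivially on $\CC^2$, and put
\[
Y=V\times F\times\CC^2,\qquad R=\CC[Y]^G\cong\cH[z_1,z_2],\qquad X=\operatorname{Proj}R,
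\]
where $R$ is graded by the total degree on $Y$. Let $L$ be the divisor $z_1=0$. Note that $s=\dim X\le n^d+1$.

\begin{lemma}\label{lem:model}
The variety $X$ is klt Fano, and $R=R(X,L)$.
\end{lemma}

\begin{proof}
The ring of $U$-invariants of a polynomial ring is factorial, and it has rational singularities \cite{Po}. So $R$ is Gorenstein with canonical singularities \cite{KM}, and its $a$-invariant is negative \cite{Fl}. The group $\CC^*$ acts freely on $\operatorname{Spec}R$ outside the set $z_1=z_2=0$, which has codimension two. Hence $R=R(X,L)$ with $L$ an ample $\mathbb Q$-Cartier Weil divisor, and $K_X\sim aL$ \cite{Wa}.

For homogeneous $f$ of positive degree, the map $\CC^*\times\{f=1\}\to\operatorname{Spec}R$ is \'etale, so $\{f=1\}$ has canonical singularities. The chart $f\ne0$ of $X$ is its quotient by a cyclic group acting freely in codimension one, and is therefore klt \cite[Proposition 5.20]{KM}.
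\end{proof}

\subsection{Periods}
A choice of an ordered orthonormal basis in each copy of $\CC^n$ determines a maximal torus and fundamental weights $\omega_{\ell j}$. Let $\Omega$ consist of the weights of $V$, the roots, the $\omega_{\ell j}$ and zero. The weights of the $\ell$-th copy of $\CC^n$ are $\omega_{\ell j}-\omega_{\ell,j-1}$, with $\omega_{\ell0}=\omega_{\ell n}=0$. So in the basis $(\omega_{\ell j})$, every element of $\Omega$ is a vector in $\mathbb Z^r$ of squared length at most $\max(2d,6)=2d$. By Hadamard's inequality,
\begin{equation}\label{eq:minors}
\text{all minors of the matrix with rows $\Omega$ have absolute value at most $h$.}
\end{equation}

\begin{lemma}\label{lem:period}
Every point of $X$ has period at most $(r+1)h$.
\end{lemma}

\begin{proof}
Represent the point by a minimal vector $v\ne0$ in $Y$. Let $e$ be its period and $\zeta$ a primitive $e$-th root of unity. All invariants agree on the minimal vectors $v$ and $\zeta v$, so $\zeta v=kv$ for some $k\in K$.

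The element $k$ preserves the partial flags given by the component of $v$ in $F$. Diagonalize $k$ in orthonormal bases adapted to these flags. Then all weights $\chi$ occurring in $v$ lie in $\Omega$ and satisfy $\chi(k)=\zeta$. Their convex hull contains zero, as $v$ is minimal. By Carath\'eodory's theorem, Cramer's rule and \eqref{eq:minors}, there is a relation $\sum c_\chi\chi=0$ among them with nonnegative integers $c_\chi$ and $0<\sum c_\chi\le(r+1)h$. Evaluating at $k$ shows that $e$ divides $\sum c_\chi$.
\end{proof}

\subsection{Covariants on a closed orbit}
Say that an irreducible $G$-module has \emph{level at most $k$} if it occurs in $\bigotimes_{\ell=1}^d(\CC^n)^{\otimes k_\ell}$ for some $k_1+\dots+k_d\le k$. Put $\Lambda_0=4(dn)^2h$.

\begin{lemma}\label{lem:cov}
Let $v\in Y$ be a nonzero minimal vector with stabilizer $H$. There is a constant $k_v$ with the following property. If $M$ has level at most $k$ and $u\in(M^*)^H$, then $u=\phi(v)$ for some equivariant polynomial map $\phi:Y\to M^*$ of degree at most $\Lambda_0k+k_v$.
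\end{lemma}

\begin{proof}
Let $\mathfrak q$ be the orthogonal complement of $\mathfrak h\cap i\mathfrak k$ in $i\mathfrak k$ for the Frobenius norm $\|\cdot\|$, where $\mathfrak h$ is the Lie algebra of $H$. For $\xi\in i\mathfrak k$, let $\mu(\xi)$ be the largest eigenvalue of $\xi$ that occurs in the decomposition of $v$ into eigenvectors. Since $v$ is minimal, $\mu(\xi)\ge0$, with equality only if $\xi v=0$. We claim that
\begin{equation}\label{eq:slope}
\|\xi\|\le\tfrac12\Lambda_0\,\mu(\xi)\qquad(\xi\in\mathfrak q).
\end{equation}

Diagonalize $\xi$ in orthonormal bases, and take a closed Weyl chamber $\mathcal C$ containing it. This chamber orders the vectors of each basis. Write the component of $v$ in $F$ in terms of vectors $u_{\ell j}$ as above. By Gaussian elimination, we may assume that for each $\ell$ the highest basis vectors occurring in $u_{\ell1},\dots,u_{\ell n}$ are distinct. Renumber the basis so that the highest one in $u_{\ell j}$ is the $j$-th. Then $\omega_{\ell j}$ occurs in $u_{\ell1}\wedge\dots\wedge u_{\ell j}$, and on $\mathcal C$ it is at least as large as every other weight that occurs there.

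Thus on $\mathcal C$ the function $\mu$ is the maximum of a subset of $\Omega$. The chamber itself is defined by roots. Hence, in the coordinates $\omega_{\ell j}(\xi')$,
\[
\{\xi'\in\mathcal C:\mu(\xi')\le0\}=\{\xi':A\xi'\le0\}
\]
for a matrix $A$ with rows in $\Omega$, and all entries of $A\xi$ are at most $\mu(\xi)$.

We now use Hoffman's error bound in the form of \cite[Theorem 10.5]{Sc}: if an integer matrix $A$ with $r$ columns has all minors bounded by $h$, and all entries of $A\xi$ are at most $\mu\ge0$, then some $\xi'$ with $A\xi'\le0$ differs from $\xi$ by at most $rh\mu$ in each coordinate. By \eqref{eq:minors} this applies here, and gives $\|\xi-\xi'\|\le2rh\sqrt{dn}\,\mu(\xi)$. As $\mu(\xi')\le0$, we have $\xi'\in\mathfrak h$. So $\xi'$ is orthogonal to $\xi$, and $\|\xi\|\le\|\xi-\xi'\|$. This proves \eqref{eq:slope}.

For a unit vector $\xi\in\mathfrak q$, the function $t\mapsto\log\|e^{t\xi}v\|$ is convex and nondecreasing on $t\ge0$. Its derivative tends to $\mu(\xi)\ge2/\Lambda_0$. By compactness of the unit sphere, there is one $t_0$ beyond which all these derivatives exceed $1/\Lambda_0$. Therefore
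\[
\|\xi\|\le\Lambda_0\log\|e^\xi v\|+\mathrm{const}\qquad(\xi\in\mathfrak q).
\]
The Mostow decomposition \cite{Mo} gives $G=K\exp(\mathfrak q)H$, and $e^\xi$ has norm at most $e^{k\|\xi\|}$ on $M^*$. So the regular map $Gv\to M^*$, $gv\mapsto gu$, satisfies
\[
\|gu\|\le\mathrm{const}\cdot\|gv\|^{\Lambda_0k}.
\]

It remains to pass from growth to degree, as in \cite{Bj}. Let $S$ be the homogeneous coordinate ring of the projective closure of the closed orbit $Gv$, with homogenizing variable $z$. The elements of $S[z^{-1}]$ integral over $S$ form a finite $S$-module, so they lie in $z^{-j_0}S$ for some $j_0$. Let $f$ be a regular function on $Gv$ with $|f(y)|\le\mathrm{const}\cdot(1+\|y\|)^j$. Then $z^jf(y/z)$ is locally bounded on $\operatorname{Spec}S$, and hence integral over $S$. So $f$ is the restriction of a polynomial of degree at most $j+j_0$.

Our map therefore extends to a polynomial map of degree at most $\Lambda_0k+j_0+1$. Averaging over $K$ makes the extension equivariant.
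\end{proof}

\subsection{Degrees of subvarieties}

\begin{proposition}\label{prop:vol}
Every irreducible subvariety $Z\subseteq X$ of dimension $p\ge1$ satisfies
\[
(L^p\cdot Z)^{-1}\ \le\ n^{d}\,(15d)^{dn^2}\,\bigl(15d(\Lambda_0+1)\bigr)^{p+1}.
\]
\end{proposition}

\begin{proof}
Let $\widehat Z\subseteq\operatorname{Spec}R$ be the cone over $Z$. By Luna's stratification \cite{Lu}, the closed orbits over a dense open subset of $\widehat Z$ are all isomorphic to one homogeneous space $G/H$. Their union is constructible, since it is swept out by the $H$-fixed points over that subset. Let $W\subseteq Y$ be an irreducible component of its closure that dominates $\widehat Z$. Then $W$ is $G$-stable, $\CC[W]^G=\CC[\widehat Z]$, the general stabilizer in $W$ is conjugate to $H$, and
\[
\dim W=p+1+b,\qquad b=\dim G/H\le dn^2.
\]
After conjugating $H$, we may take a nonzero minimal vector $v\in W$ with stabilizer $H$.

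Let $\mathcal E_k\subset\CC[W]$ be the sum of all irreducible submodules which consist of restrictions of polynomials of degree at most $k$, and whose duals have level at most $k$. We estimate $\dim\mathcal E_k$ from both sides as $k\to\infty$.

\smallskip
\emph{Upper estimate.} Let $M$ have level at most $k$. By Lemma~\ref{lem:cov}, there are equivariant maps $\phi_i:W\to M^*$ of degree at most $\Lambda_0k+k_v$ whose values at $v$ form a basis of $(M^*)^H$. At a general point of $W$, with stabilizer $H'$, their values are still independent, so they form a basis of $(M^*)^{H'}$. This space is dual to $M^{H'}$, as $H'$ is reductive. Hence an equivariant map $\psi:W\to M$ is determined by the invariants $\langle\psi,\phi_i\rangle$. Summing over $M$ gives
\begin{equation}\label{eq:upperE}
\dim\mathcal E_k\le\Bigl(\sum_M\dim M\cdot\dim M^H\Bigr)\cdot\dim\CC[\widehat Z]_{\le(\Lambda_0+1)k+k_v}.
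\end{equation}

The sum in \eqref{eq:upperE} counts independent matrix coefficients on $G$ which are right $H$-invariant and have degree at most $k$ in the matrix entries. The variety $G\subset\mathrm{Mat}_n^{\,d}$ has degree $n^d$. Intersect it with an affine subspace through the identity whose direction is complementary to $\mathfrak h$ in $\mathrm{Mat}_n^{\,d}$. The component through the identity has dimension $b$ and degree at most $n^d$, and it dominates $G/H$. Restricting to it, we see that the sum is at most $(n^d+o(1))k^b/b!$.

We also have $\dim\CC[\widehat Z]_j\le(L^p\cdot Z+o(1))j^p/p!$. For $j$ divisible by a suitable integer this is an equality, and the other residue classes reduce to that case on multiplying by fixed nonzero elements. Altogether,
\begin{equation}\label{eq:upperE2}
\dim\mathcal E_k\le(1+o(1))\,n^d\,\frac{k^b}{b!}\cdot\frac{((\Lambda_0+1)k)^{p+1}}{(p+1)!}\;L^p\cdot Z .
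\end{equation}

\smallskip
\emph{Lower estimate.} The closure of the projection of $W$ to $F$ is some $F_J$. For $(\ell,j)\in J$, let $j^-<j<j^+$ be the neighbors of $j$ in $\{0,n\}\cup\{i:(\ell,i)\in J\}$. Given $m\ge1$, consider the $m^{|J|}$ weights $\lambda=\sum_Ja_{\ell j}\omega_{\ell j}$ with
\[
m(j^+-j^-)\le a_{\ell j}<m(j^+-j^-)+m .
\]
For each $\ell$ we have $\sum_ja_{\ell j}\le3nm$, so $V_\lambda$ has level at most $3dn^2m$.

Consider the triples $(\ell,i,i')$ such that $i\le j<i'$ for some $(\ell,j)\in J$. There are $\dim F_J-|J|$ of them, and each satisfies $\lambda^{(\ell)}_i-\lambda^{(\ell)}_{i'}\ge m(i'-i)$. Weyl's dimension formula gives $\dim V_\lambda\ge m^{\dim F_J-|J|}$. So these modules $V_\lambda^*$ span a subspace of $\CC[F_J]$ of dimension at least $m^{\dim F_J}$.

Choose $\nu=\dim W-\dim F_J$ coordinates on $V\times\CC^2$ which on $W$ are algebraically independent over $\CC(F_J)$. Multiply the above subspace by the $m^\nu$ monomials in these coordinates with all exponents less than $m$. Put $N=p+1+dn^2$. Since $d\nu m+3dn^2m\le2dNm$, all these products lie in $\mathcal E_{2dNm}$. Thus
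\[
\dim\mathcal E_{2dNm}\ge m^{p+1+b}.
\]

Compare this with \eqref{eq:upperE2} and let $m\to\infty$. Using $N^j/j!\le e^N$ twice, and $p+1+b\le N$, we get
\[
1\le n^d\,(2e^2d)^N(\Lambda_0+1)^{p+1}\,L^p\cdot Z .
\]
As $2e^2<15$, this is the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
Take $p_0=dn$. For $p>p_0$, the $p$-th root of the bound in Proposition~\ref{prop:vol} is at most
\[
2\,(15d)^n\bigl(15d(\Lambda_0+1)\bigr)^{1+1/(dn)}\le C^{dn}d^{r/2}.
\]
By Lemmas~\ref{lem:model} and~\ref{lem:period}, Theorem~\ref{th:fano} therefore applies with $\Lambda,q\le C^{dn}d^{r/2}$. Its remaining factors $s^3$, $2^{p_0}$ and $\log(sq)$ are at most $C^{dn}$. Hence $\beta_1(R),\beta_2(R)\le C^{dn}d^{r/2}$.

Choose a minimal presentation of $\cH\cong\CC[V\times F]^G$ that is homogeneous both in $V$ and in $F$. Together with $z_1,z_2$ it is a minimal presentation of $R$. The degree in $\cH$ is the degree in $V$, which is at most the total degree.
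\end{proof}

\section{The lower bound}\label{sec:lower}

\begin{theorem}\label{th:lower}
We have
\[
\beta_1(\cI)\ge\max\bigl(n2^{n-1},\ C^{-dn}d^{d(n-1)/2}\bigr).
\]
Moreover, $\beta_2(\cI)>\beta_1(\cI)$ for all but finitely many pairs $(n,d)$.
\end{theorem}

\subsection{Free supports}
A set $\mathcal S\subseteq[n]^d$ is \emph{free} if any two of its points differ in at least two coordinates. A weighting $x:\mathcal S\to\mathbb R_{\ge0}$ is \emph{balanced with sum $k$} if each of the $dn$ slices has total weight $k$. The use of free sets to produce closed orbits is standard, see \cite{DM,FR}.

\begin{lemma}\label{lem:free}
Suppose that a free set $\mathcal S$ has a nonzero balanced weighting $x^*$, and that every nonzero balanced integer weighting of $\mathcal S$ has sum at least $\kappa$. Then $\beta_1(\cI)\ge n\kappa$.
\end{lemma}

\begin{proof}
Let $v=\sum_{\mathbf i\in\mathcal S}\sqrt{x^*(\mathbf i)}\,e_{\mathbf i}$. In each direction the slices of $v$ are orthogonal, because $\mathcal S$ is free, and have equal norms, because $x^*$ is balanced. So $v$ is minimal, and some minimal generator of $\CC[V]^G\cong\cI$ does not vanish at $v$. That generator contains a monomial supported on $\mathcal S$. By torus invariance, the exponents of this monomial form a balanced integer weighting. Its degree is thus at least $n\kappa$.
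\end{proof}

\begin{example}\label{ex:krav}
The following set comes from a vertex of the axial assignment polytope found by Kravtsov \cite{Kr}, which Franks and Reichenbach \cite{FR} used to bound weight margins. Take $(1,1,1)$ and the points $(i,1,i)$, $(i,i,1)$, $(i-1,i,i)$ for $2\le i\le n$. This set is free.

Denote the weights of these points by $a_1$ and $a_i,b_i,c_i$. In a balanced weighting with sum $k$, the last two directions give $a_i=b_i=k-c_i$. The first direction then gives $a_1=a_2$, $a_{i+1}=2a_i$ for $2\le i<n$, and $k=2a_n$. Conversely, these values are balanced. So $k=2^{n-1}a_1$. Repeating a coordinate when $d>3$, we obtain $\beta_1(\cI)\ge n2^{n-1}$.
\end{example}

\subsection{A chain of ill-conditioned systems}
Alon and V\~u \cite{AV} proved that for every $m$ there is an invertible $m\times m$ matrix $B_0$ with entries $0$ and $1$ whose inverse has an entry of absolute value
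\[
\theta\ge C^{-m}m^{m/2}.
\]
We link $n-1$ copies of this matrix so that the ratios $\theta$ multiply.

\begin{lemma}\label{lem:chain}
Let $u=\lceil\log_2(m+3)\rceil+1$. If $d\ge m+2u+4$, then $\beta_1(\cI)\ge\theta^{n-1}$.
\end{lemma}

\begin{proof}
We first enlarge $B_0$. Adjoin a suitable unit vector as column $0$. The kernel of the new matrix is spanned by a vector $\xi$ with $\xi_0=1$ and with another entry equal to $\pm\theta$. By \emph{bordering} we mean adding a $(0,1)$-row, together with a new column whose only $1$ is in that row. Bordering keeps the kernel one-dimensional and extends $\xi$ by one entry.

Border once so that both $\theta$ and $-\theta$ occur among the entries of $\xi$ other than $\xi_0$, and renumber so that $\xi_1=\theta$. Give the present $m+2$ columns distinct nonzero labels of even weight in $\{0,1\}^u$. Border $u$ more times, using the bits of the labels as the new rows and zeros in the columns added earlier in this stage. Finally, write each of these last $u$ rows twice. We obtain a $(0,1)$-matrix $B$ with $m+2u+1$ rows and kernel $\mathbb R\xi$. Its columns are distinct and nonzero even when restricted to the doubled rows.

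Consider \emph{cells} $(i,j)$, where $i\in[n-1]$ and $j$ is a column of $B$. The \emph{home} of $(i,j)$ is $i$ if $\xi_j\ge0$, and $i+1$ otherwise. The other element of $\{i,i+1\}$ is its \emph{away} value. To each cell we attach a point of $[n]^d$ with the following coordinates.
\begin{itemize}
\item For each row $\rho$ of $B$ there is one coordinate. It is the away value if $B_{\rho j}=1$, and the home otherwise.
\item There is one \emph{linking} coordinate. It is $i+1$ for the cells $(i,1)$ with $i\le n-2$, it is $i-1$ for the cells $(i,0)$ with $i\ge2$, and it is the home otherwise.
\item The remaining coordinates, at least two in number, equal the home.
\end{itemize}
Put $x^*(i,j)=\theta^{i-1}|\xi_j|$. Let $\kappa$ be the largest total weight of cells with a common home, so that $\kappa\ge x^*(n-1,1)=\theta^{n-1}$. For each $i\in[n]$ whose total is less than $\kappa$, add the point $(i,\dots,i)$, with home $i$, and give it the missing weight. Let $\mathcal S$ be the resulting family of points.

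We check that any two members of $\mathcal S$ differ in two coordinates. This is clear if their homes differ, so let them have the same home. If they are cells with the same first index, their columns differ in a doubled row. Otherwise one of them is a cell that is away in some doubled row, and the other never takes that value in a row of $B$. So $\mathcal S$ is a free set.

Let $x$ be a weighting in which each home has total weight $k$. It is balanced in a given coordinate if and only if, for each $i<n$, the total weight on which this coordinate is at most $i$ equals the total weight with home at most $i$. For the rows of $B$ this says that
\[
\sum_{j:\,\xi_j\ge0}B_{\rho j}\,x(i,j)=\sum_{j:\,\xi_j<0}B_{\rho j}\,x(i,j)\quad\text{for all }\rho,i,
\]
or equivalently $x(i,j)=|\xi_j|\,x(i,0)$. For the linking coordinate it says that $x(i,1)=x(i+1,0)$ for $i\le n-2$.

Thus $x^*$ is balanced, and every balanced weighting $x$ equals $x(1,0)\,x^*$ on the cells. Some home has no added point, so the sum of $x$ is $k=\kappa\,x(1,0)$. If $x$ is integral and nonzero, then $x(1,0)\ge1$ and $k\ge\kappa$. Now apply Lemma~\ref{lem:free}.
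\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
The bound $n2^{n-1}$ is Example~\ref{ex:krav}. For large $d$, Lemma~\ref{lem:chain} applies with $m=d-O(\log d)$. Then $\theta\ge C^{-d}d^{d/2}$, which gives the second bound. For bounded $d$ the second bound is trivial after enlarging $C$.

Suppose that $\beta_2(\cI)\le\beta_1(\cI)$, and let $f$ be a minimal generator of the largest degree. Minimal relations have no linear terms, so none of them involves $f$. Hence $\cI=R'[f]$ is a polynomial ring over a graded subalgebra $R'$. The ring $\cI$ has rational singularities \cite{Bo}, and therefore so does $R'$. So the Hilbert series of $R'$ has degree at most zero as a rational function \cite{Fl}, and that of $\cI$ has degree at most $-\deg f$.

By a theorem of Knop \cite{Kn}, for a connected semisimple group the Hilbert series of $\CC[V]^G$ has degree at least $-\dim V$. It follows that $\beta_1(\cI)\le n^d$. Our second lower bound excludes this for all $n$ once $d$ is large. For each remaining $d$, the first lower bound excludes it once $n$ is large.
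\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:main} and~\ref{th:beta}]
Theorem~\ref{th:beta} follows from Theorems~\ref{th:upper} and~\ref{th:lower} together with \eqref{eq:retract}. Theorem~\ref{th:main} follows from the same three statements and Proposition~\ref{prop:trunc}.
\end{proof}

\end{document}
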